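\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ext}{ext}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}
\newcommand{\Cy}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\title{Extendibility of multilinear forms on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We characterize the Banach spaces on which every multilinear form extends to every superspace: they are the $\mathcal L_\infty$-spaces. No basis or approximation property is assumed, and it is enough to test scalar forms, or polynomials, of a single degree $n\ge4$.
\end{abstract}

\maketitle

\section{Introduction}

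The Hahn-Banach theorem has no general counterpart in several variables. Extensions to the bidual always exist, by the work of Arens \cite{Ar} and of Aron and Berner \cite{AB}, but other superspaces may present obstructions. A continuous $n$-linear form on $X_1\times\dots\times X_n$ is called \emph{extendible} if it has a continuous $n$-linear extension to $Z_1\times\dots\times Z_n$ whenever $Z_a\supset X_a$ are Banach spaces. Extendible homogeneous polynomials are defined likewise \cite{KR}. On an $\mathcal L_\infty$-space all of these are extendible, and the problem is to decide which other spaces have this property.

One group of results deals with stronger kinds of extension. If the extension can be chosen to depend linearly and continuously on the form, then $X$ is locally complemented in the superspace \cite{CGJ,CDGPS}. The same conclusion holds if all compact polynomials with values in arbitrary Banach spaces have compact extensions \cite{CGS}. Either condition, imposed for all superspaces, describes the $\mathcal L_\infty$-spaces.

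Less is known about the mere existence of extensions of scalar forms. If every bilinear form on $X$ is extendible, then $X^*$ satisfies Grothendieck's theorem \cite{JPPV}. Carando and Sevilla-Peris \cite{CS} deduced that $c_0$ is the only space with an unconditional basis on which every bilinear form, or every $n$-linear form for some $n\ge2$, is extendible. They pointed out that the problem of describing the spaces with a bilinear or multilinear Hahn-Banach theorem was open without the basis. In two variables some structural hypothesis is needed in order to obtain an $\mathcal L_\infty$-space, as is shown by the disc algebra \cite{Bo} and by Pisier's spaces \cite{Pi}. Our main result is that from four variables on no hypothesis is needed.

\begin{theorem}\label{main}
Let $n\ge4$. Every $n$-linear form on a Banach space $X$ is extendible if and only if $X$ is an $\mathcal L_\infty$-space.
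\end{theorem}

We derive this from Theorem~\ref{mixed}, in which the factors may be different spaces. Corollary~\ref{equiv} adds the version for polynomials, and shows that the best extension constant for $n$-linear forms lies between $\lambda^{n-3}$ and $\lambda^n$, where $\lambda$ is the projection constant of $X^{**}$. The main ingredient is that every finite dimensional space is almost isometrically complemented in a projective tensor product of three spaces $\ell_\infty^N$ (Theorem~\ref{universal} and Corollary~\ref{triple}).

Section~\ref{low} is about $n=2,3$. There the conclusion of Theorem~\ref{main} holds for Banach lattices, which contains the theorem of \cite{CS}. We also show that the disc algebra and $H^\infty$ carry trilinear forms that are not extendible. We have not been able to decide whether Theorem~\ref{main} is true for $n=3$ and arbitrary $X$.

\subsection{Preliminaries}

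The scalar field $\K$ is $\mathbb R$ or $\mathbb C$. Spaces called $X$ or $Y$ are infinite dimensional, and all forms and polynomials are continuous. We write $[N]=\{1,\dots,N\}$, and $\E_D$ for the average over a finite set $D$. The weak $\ell_p$-norm of a finite family $(x_i)$ is $\sup_{\|x^*\|\le1}\|(x^*(x_i))_i\|_p$. Our general references are \cite{DF,DJT}.

We regard $X$ as a subspace of $\widetilde X=\ell_\infty(B_{X^*})$. For $w\in X_1\otimes\dots\otimes X_n$, let $\pi(w)$ be its projective norm and let $\widetilde\pi(w)$ be its projective norm in $\widetilde X_1\otimes\dots\otimes\widetilde X_n$. Put
\[
\ext(X_1,\dots,X_n)=\inf\{C:\ \pi\le C\,\widetilde\pi\}\in[1,\infty].
\]
By duality and the metric extension property of $\widetilde X_a$, this is the least $C$ such that every $n$-linear form $\Phi$ has extensions of norm at most $C\|\Phi\|$ to all superspaces. By the open mapping theorem it is finite exactly when every $n$-linear form is extendible. We write $\ext_n(X)$ if all the spaces are equal to $X$.

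Let $\lambda(X)\in[1,\infty]$ be the infimum of the norms of the operators $\widetilde X\to X^{**}$ that extend the canonical embedding of $X$. This is the projection constant of $X^{**}$, and it is finite if and only if $X$ is an $\mathcal L_\infty$-space \cite{LR}. The dual of $\widetilde X\otimes_\pi X^*$ is $\mathcal L(\widetilde X;X^{**})$ and the projective norm is finitely generated. Hence the Hahn-Banach theorem gives
\begin{equation}\label{trace}
\lambda(X)=\sup\big\{|\tr w|:\ E\subset X^*,\ \dim E<\infty,\ w\in X\otimes E,\ \|w\|_{\widetilde X\otimes_\pi E}<1\big\},
\end{equation}
where $\tr(x\otimes x^*)=x^*(x)$.

\subsection{Cylinder spaces}

Let $I,J,K$ be finite sets. A \emph{cylinder product} is a function on $I\times J\times K$ of the form
\[
\theta(i,j,k)=f(i,j)\,g(j,k)\,h(k,i),\qquad |f|,|g|,|h|\le1 .
\]
The \emph{cylinder space} $\Cy=\Cy(I,J,K)$ is $\K^{I\times J\times K}$, with the convex hull of the cylinder products as its unit ball. The name comes from the cylinder intersections of communication complexity \cite{BNS}.

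Given families $(x_{ij})\subset Y_1$, $(y_{jk})\subset Y_2$ and $(z_{ki})\subset Y_3$ with biorthogonal functionals $x_{ij}^*$, $y_{jk}^*$, $z_{ki}^*$, we define $\iota:\Cy\to Y_1\otimes Y_2\otimes Y_3$ and $q:Y_1\otimes Y_2\otimes Y_3\to\Cy$ by
\begin{equation}\label{iq}
\iota\theta=\sum_{i,j,k}\theta(i,j,k)\,x_{ij}\otimes y_{jk}\otimes z_{ki},\qquad
q(x\otimes y\otimes z)(i,j,k)=x_{ij}^*(x)\,y_{jk}^*(y)\,z_{ki}^*(z).
\end{equation}
Then $q\iota=\id$. If all the functionals have norm at most $C$, then $\|qw\|\le C^3\pi(w)$.

Part (b) of the next proposition is a case of Blei's multilinear Grothendieck inequality \cite{Bl}. We give a proof by the usual truncation method.

\begin{proposition}\label{blei}
Let $\theta\in\Cy$ and $\kappa=4\cdot12^3$.
\begin{enumerate}
\item[(a)] If the three families have weak $\ell_1$-norm at most $1$, then $\pi(\iota\theta)\le\|\theta\|$.
\item[(b)] If they have weak $\ell_2$-norm at most $1$, then $\widetilde\pi(\iota\theta)\le\kappa\|\theta\|$.
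\end{enumerate}
\end{proposition}

\begin{proof}
Biorthogonality plays no role here. By convexity we may take $\theta$ to be a cylinder product and, absorbing $f,g,h$ into the vectors, $\theta=1$. With independent random signs $\alpha_i,\beta_j,\gamma_k$, put $x=\sum\alpha_i\beta_jx_{ij}$, $y=\sum\beta_j\gamma_ky_{jk}$ and $z=\sum\gamma_k\alpha_iz_{ki}$. Then $\iota1=\E(x\otimes y\otimes z)$, which proves (a).

For (b), approximation by simple functions allows us to replace the $\widetilde Y_l$ by three spaces $\ell_\infty(T_l)$ with $T_l$ finite. Keep these fixed, and let $\kappa_0$ be the supremum of $\pi(\iota1)$ over all $I,J,K$ and all families of weak $\ell_2$-norm at most $1$. Each coordinate of $\iota1$ is the trace of a product of three matrices of Hilbert-Schmidt norm at most $1$, so $\kappa_0<\infty$.

At every point of $T_1$ we have $\E|x|^2\le1$ and, applying Khintchine's inequality twice, $\E|x|^4\le9$. Write $x=x'+x''$, where $x'$ keeps the coordinates of modulus at most $12$. Then $\E|x''|^2\le9/12^2=1/16$ at every point. Splitting $y$ and $z$ in the same way,
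\[
\iota1=\E(x'\otimes y'\otimes z')+\E(x''\otimes y\otimes z)+\E(x'\otimes y''\otimes z)+\E(x'\otimes y'\otimes z'').
\]
The first term has norm at most $12^3$. Each of the others is again of the form $\iota1$, for the index sets $\{\pm1\}^I$, $\{\pm1\}^J$, $\{\pm1\}^K$, once the weight $2^{-(|I|+|J|)/2}$ is attached to the first factor and the analogous weights to the other two. One of its three families has weak $\ell_2$-norm at most $1/4$, and the other two at most $1$. Therefore $\kappa_0\le12^3+\frac34\kappa_0$.
\end{proof}

\section{Extension of multilinear forms on Banach spaces}

We first show that a cylinder space can store the entries of a matrix on any prescribed set of positions, while ignoring all the others. The function $k_t(j_t)$ in the proof is the index function of communication complexity, whose small correlation with products is also the basis of the pattern matrix method \cite{Sh}.

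\begin{proposition}\label{mask}
Let $R,S$ be finite sets, $\Gamma\subset R\times S$ and $\eps>0$. There are a cylinder space $\Cy$ and linear maps $A:\K^\Gamma\to\Cy$ and $B:\Cy\to\K^\Gamma$ such that $BA=\id$ and:
\begin{enumerate}
\item[(a)] if $M(r,s)=a_rb_s$ on $\Gamma$ with $|a_r|,|b_s|\le1$, then $AM$ is a cylinder product;
\item[(b)] if $\theta$ is a cylinder product, then $B\theta(r,s)=\langle u_r,v_s\rangle$ on $\Gamma$, for some vectors in a Hilbert space with $\|u_r\|\le1+\eps$ and $\|v_s\|\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T$ be the disjoint union of $R$ and $S$. For $s\in S$ put $R_s=\{r:(r,s)\in\Gamma\}$. For a large integer $L$ take
\[
I=R\times[L],\qquad J=[L]^T,\qquad K=\big(\{\pm1\}^L\big)^T,
\]
and define $\sigma_t(j,k)=k_t(j_t)$ for $t\in T$. Under the uniform probability on $J\times K$ the $\sigma_t$ are independent symmetric signs. Let $D_s$ be the set of pairs $(j,k)$ for which $\{t:\sigma_t=1\}=R_s\cup\{s\}$. These sets are nonempty and pairwise disjoint. Define
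\[
AM\big((r,l),j,k\big)=
\begin{cases}M(r,s)&\text{if }l=j_r,\ k_r(l)=1\text{ and }(j,k)\in D_s,\\
0&\text{if these conditions hold for no $s$.}\end{cases}
\]
The conditions in the first line imply $\sigma_r=1$, so $(r,s)\in\Gamma$ and the definition makes sense. For $(r,s)\in\Gamma$ let
\[
B\theta(r,s)=\E_{(j,k)\in D_s}\,\theta\big((r,j_r),j,k\big).
\]
Clearly $BA=\id$. In the situation of (a), $AM$ is the product of $a_r1_{\{l=j_r\}}$, $\sum_sb_s1_{D_s}(j,k)$ and $1_{\{k_r(l)=1\}}$, as required.

To prove (b), let $\theta=fgh$ be a cylinder product and put
\[
F_r(j,k)=f\big((r,j_r),j\big)\,h\big(k,(r,j_r)\big),
\]
so that $|F_r|\le1$ and $B\theta(r,s)=\E_{D_s}(F_rg)$. Let $D$ be the set where all the $\sigma_t$ are equal to $1$. We claim that
\begin{equation}\label{gram}
\big|\E_{D_s}F_r\overline{F_{r'}}-\E_DF_r\overline{F_{r'}}\big|\le\eta:=2^{|T|+1}L^{-1/2}\qquad(r,r'\in R_s).
\end{equation}
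The uniform probabilities on $D_s$ and $D$ have densities $\prod_t(1\pm\sigma_t)$ and $\prod_t(1+\sigma_t)$, and the sign in the first product is $+$ for $t\in R_s$. Their difference is therefore a sum of at most $2^{|T|}$ terms $-2\prod_{t\in Q}\sigma_t$, where each $Q$ contains some $t_0\notin R_s$. In particular $t_0\ne r,r'$. If all the variables other than $j_{t_0}$ and $k_{t_0}$ are fixed, then
\[
F_r\overline{F_{r'}}\prod_{t\in Q}\sigma_t=\varphi(j_{t_0})\,\psi(k_{t_0})\,k_{t_0}(j_{t_0})
\]
for some $|\varphi|,|\psi|\le1$. The average of this function has modulus at most
\[
\E\Big|\frac1L\sum_{l=1}^L\varphi(l)\,k_{t_0}(l)\Big|\le L^{-1/2},
\]
and \eqref{gram} follows.

Now let $u_r=(F_r,\sqrt{\eta|R|}\,e_r)\in L_2(D)\oplus_2\ell_2(R)$, where $D$ has its uniform probability. For large $L$ we have $\|u_r\|\le1+\eps$. By \eqref{gram}, for all scalars $(c_r)_{r\in R_s}$,
\[
\Big|\sum_rc_rB\theta(r,s)\Big|^2\le\E_{D_s}\Big|\sum_rc_rF_r\Big|^2
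\le\E_D\Big|\sum_rc_rF_r\Big|^2+\eta|R|\sum_r|c_r|^2=\Big\|\sum_rc_ru_r\Big\|^2 .
\]
Thus $u_r\mapsto B\theta(r,s)$ defines a functional of norm at most $1$ on the span of $\{u_r:r\in R_s\}$. We let $v_s$ be the vector that represents it.
\end{proof}

The next step is to encode a given norm by a suitable set $\Gamma$. The recovery of a vector from the Fourier coefficients of degree one is inspired by the analysis of the long code in \cite{Ha}.

\begin{theorem}\label{universal}
For every finite dimensional normed space $E$ and every $\eps>0$ there are a cylinder space $\Cy$ and operators $U:E\to\Cy$ and $V:\Cy\to E$ with $VU=\id$ and $\|U\|,\|V\|\le1+\eps$.
\end{theorem}

\begin{proof}
For $0\le m\le N$, let $\phi_N(m,t)$ be the average of $\psi_1\cdots\psi_m$ over the vectors $\psi\in\{\pm1\}^N$ with $\frac1N\sum\psi_l=t$. We only use values of $N$ for which $N(1-t)/2$, the number of negative coordinates, is an even integer. Then $\phi_N(m,t)=\phi_N(N-m,t)$. Let us check that, for fixed rational $t\in(-1,1)$,
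\begin{equation}\label{slice}
\lim_{N\to\infty}\ \max_{m\le N/2}|\phi_N(m,t)-t^m|=0\qquad(0^0=1).
\end{equation}
Any fixed number of coordinates converge in distribution to independent signs of mean $t$, which deals with bounded $m$. If $m_0\le m\le N/2$, consider the pairs $(\psi_l,\psi_{m+l})$ with $l\le m_0$. Exchanging the entries of the first pair whose entries differ is an involution that changes the sign of $\psi_1\cdots\psi_m$. Hence $|\phi_N(m,t)|$ is at most the probability that there is no such pair. This probability does not depend on $m$ and tends to $((1+t^2)/2)^{m_0}$. As $m_0$ is arbitrary, \eqref{slice} follows.

Fix a basis $e_1,\dots,e_d$ of $E$ over $\mathbb R$, with real coordinate functionals $\xi_1,\dots,\xi_d$. Choose a finite set $\Omega\subset B_E$ of vectors with rational coordinates whose convex hull contains $(1+\eps)^{-1}B_E$. Put $\rho=\max_{a,\omega}|\xi_a(\omega)|$ and take a rational $\delta>0$ with
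\[
\delta\rho<1,\qquad\delta\rho^2\sum_a\|e_a\|\le1 .
\]
Let $\Xi=\{0,\delta\xi_1,\dots,\delta\xi_d\}$, and let $N$ be a large integer such that $N(1-\xi(\omega))/2$ is an even integer for all $\xi\in\Xi$ and $\omega\in\Omega$. In the multiplicative group $G=\{\pm1\}^{\Omega\times[N]}$ consider the sets
\[
\Lambda_\xi=\Big\{\psi\in G:\ \frac1N\sum_l\psi(\omega,l)=\xi(\omega)\text{ for all }\omega\in\Omega\Big\}\qquad(\xi\in\Xi).
\]
They are nonempty, and they are disjoint because $\Omega$ spans $E$. Put $\Gamma_\xi=\{(r,s)\in G\times G:rs\in\Lambda_\xi\}$ and $\Gamma=\bigcup_\xi\Gamma_\xi$. Define $U_0:E\to\K^\Gamma$ and $V_0:\K^\Gamma\to E$ by
\[
U_0e=\xi(e)\ \text{ on }\Gamma_\xi,\qquad
V_0M=\frac1\delta\sum_{a=1}^d\big(\E_{\Gamma_{\delta\xi_a}}M-\E_{\Gamma_0}M\big)e_a .
\]
The map $U_0$ is $\mathbb R$-linear, $V_0$ is $\K$-linear, and $V_0U_0=\id$. Take $A$ and $B$ from Proposition~\ref{mask}, and set $U=AU_0$ and $V=V_0B$. Then $VU=\id$.

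For $\omega\in\Omega$ and $(r,s)\in\Gamma$ we have
\[
U_0\omega(r,s)=\frac1N\sum_lr(\omega,l)\,s(\omega,l).
\]
By Proposition~\ref{mask}(a), $U\omega$ is an average of cylinder products. Hence $\|U\|\le1+\eps$.

To estimate $V$, suppose that $M(r,s)=\langle u_r,v_s\rangle$ on $\Gamma$, and expand $u$ and $v$ in the characters $\chi$ of $G$. Then $\E_{\Gamma_\xi}M=\sum_\chi\langle\hat u(\chi),\hat v(\chi)\rangle\,\E_{\Lambda_\xi}\chi$, and so
\[
V_0M=\sum_\chi\langle\hat u(\chi),\hat v(\chi)\rangle\,p(\chi),\qquad
p(\chi)=\frac1\delta\sum_a\big(\E_{\Lambda_{\delta\xi_a}}\chi-\E_{\Lambda_0}\chi\big)e_a .
\]
By Parseval's identity, $\|V_0M\|\le\max\|u_r\|\,\max\|v_s\|\,\max\|p(\chi)\|$. A character has the form $\chi(\psi)=\prod_\omega\prod_{l\in Q_\omega}\psi(\omega,l)$. Put $m_\omega=\min(|Q_\omega|,N-|Q_\omega|)$ and $m=\sum m_\omega$. Then $\E_{\Lambda_\xi}\chi=\prod_\omega\phi_N(m_\omega,\xi(\omega))$. By \eqref{slice}, if $N$ is large enough, every $p(\chi)$ is within $\eps$ of the corresponding vector
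\[
\frac1\delta\sum_a\Big(\prod_\omega\big(\delta\xi_a(\omega)\big)^{m_\omega}-0^m\Big)e_a .
\]
This vector is $0$ if $m=0$, is an element of $\Omega$ if $m=1$, and has norm at most $\delta\rho^2\sum\|e_a\|\le1$ if $m\ge2$. So $\|p(\chi)\|\le1+\eps$, and Proposition~\ref{mask}(b) gives $\|V\|\le(1+\eps)^2$.

In the complex case we replace $U$ by $e\mapsto\frac12(Ue-iU(ie))$. This is a complex linear right inverse of $V$ with no larger norm. Since $\eps$ was arbitrary, the proof is complete.
\end{proof}

Taking canonical bases in \eqref{iq} and using Proposition~\ref{blei}(a), we obtain the following.

\begin{corollary}\label{triple}
For every $\eps>0$, the identity of any finite dimensional normed space factors with constant $1+\eps$ through $\ell_\infty^N\otimes_\pi\ell_\infty^N\otimes_\pi\ell_\infty^N$ for some $N$.
\end{corollary}

We come to the result behind Theorem~\ref{main}. Three of the variables are used to reproduce an arbitrary finite dimensional space, so scalar forms become as strong a test as vector valued mappings.

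\begin{theorem}\label{mixed}
Let $m\ge1$ and let $X_1,\dots,X_m,Y_1,Y_2,Y_3$ be infinite dimensional Banach spaces. Then
\[
\lambda(X_1)\cdots\lambda(X_m)\le\kappa\,\ext(X_1,\dots,X_m,Y_1,Y_2,Y_3).
\]
If each $Y_l$ contains the $\ell_\infty^N$ uniformly, then $\kappa$ can be replaced by $1$. In particular, if $n\ge4$ and every $n$-linear form on a product of $n$ infinite dimensional Banach spaces is extendible, then all the factors are $\mathcal L_\infty$-spaces.
\end{theorem}

\begin{proof}
Take $E_a\subset X_a^*$ and $w_a\in X_a\otimes E_a$ as in \eqref{trace}, and let $E=E_1\otimes_\pi\dots\otimes_\pi E_m$. After reordering the factors, $w_0=w_1\otimes\dots\otimes w_m$ belongs to $X_1\otimes\dots\otimes X_m\otimes E$. Its projective norm in $\widetilde X_1\otimes\dots\otimes\widetilde X_m\otimes E$ is less than $1$. The form
\[
\tau(x_1,\dots,x_m,x_1^*\otimes\dots\otimes x_m^*)=x_1^*(x_1)\cdots x_m^*(x_m)
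\]
has norm at most $1$ on $X_1\times\dots\times X_m\times E$, and $\tau(w_0)=\prod_a\tr w_a$.

Let $\Cy$, $U$ and $V$ be given by Theorem~\ref{universal} for $E$ and $\eps$. By the theorems of Dvoretzky and Hahn-Banach we can choose the families in \eqref{iq} with weak $\ell_2$-norm at most $1$ and with biorthogonal functionals of norm at most $1+\eps$. Put
\begin{equation}\label{pair}
w=(\id\otimes\iota U)w_0,\qquad\Phi=\tau\circ(\id\otimes Vq).
\end{equation}
Then $\Phi$ is an $(m+3)$-linear form on $X_1\times\dots\times X_m\times Y_1\times Y_2\times Y_3$ with $\|\Phi\|\le(1+\eps)^4$. Proposition~\ref{blei}(b) gives $\widetilde\pi(w)\le\kappa(1+\eps)$. Since $Vq\iota U=\id$,
\[
\prod_a|\tr w_a|=|\Phi(w)|\le(1+\eps)^4\pi(w)\le(1+\eps)^5\kappa\,\ext(X_1,\dots,X_m,Y_1,Y_2,Y_3).
\]
The inequality now follows from \eqref{trace}.

If $Y_l$ contains the $\ell_\infty^N$ uniformly, then it contains them $(1+\eps)$-isomorphically, by James' blocking argument. We may then choose families of weak $\ell_1$-norm at most $1$ and apply Proposition~\ref{blei}(a) instead. The last assertion follows by permuting the factors.
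\end{proof}

\begin{corollary}\label{equiv}
For a Banach space $X$ and $n\ge4$, the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is an $\mathcal L_\infty$-space.
\item[(ii)] Every $n$-linear form on $X$ is extendible.
\item[(iii)] Every $n$-homogeneous polynomial on $X$ is extendible.
\end{enumerate}
Moreover, $\lambda(X)^{n-3}\le\ext_n(X)\le\lambda(X)^n$. In particular, $\lim_n\ext_n(X)^{1/n}=\lambda(X)$.
\end{corollary}

\begin{proof}
An $n$-linear form on $X$ extends to $X^{**}$ with the same norm. Composing it in each variable with an operator $\widetilde X\to X^{**}$ as in the definition of $\lambda(X)$ gives $\ext_n(X)\le\lambda(X)^n$. Hence (i) implies (ii), and (ii) clearly implies (iii). If $\ext_n(X)<\infty$, then $X$ is an $\mathcal L_\infty$-space by Theorem~\ref{mixed}. It therefore contains the $\ell_\infty^N$ uniformly, and a second application of that theorem gives $\lambda(X)^{n-3}\le\ext_n(X)$.

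Assume (iii). By the open mapping theorem and polarization there is a constant $C$ such that $|\check P(w')|\le C\|P\|\,\widetilde\pi(w')$ for every $n$-homogeneous polynomial $P$ and every tensor $w'$ of order $n$. Here $\check P$ is the symmetric form associated with $P$.

We repeat the proof of Theorem~\ref{mixed} with $m=\eps=1$ and all the spaces equal to $X$, choosing the families more carefully. Let $F\subset X$ be finite dimensional with $w_1\in F\otimes E_1$. There is a finite codimensional subspace $X'\subset X$ such that $\|x'\|\le3\|x+x'\|$ for all $x\in F$ and $x'\in X'$. By Dvoretzky's theorem we can choose all the vectors $x_{ij},y_{jk},z_{ki}$, together with one more vector $h$, as a single system in $X'$ with upper $\ell_2$-estimate $1$ and lower $\ell_2$-estimate $1/2$. This system has biorthogonal functionals of norm at most $6$ that vanish on $F$.

Define $w$ and $\Phi$ by \eqref{pair}, and let $P(x)=\Phi(x,x,x,x)\,h^*(x)^{n-4}$. Then $\|P\|\le2\cdot6^{n-1}$. The tensor $w'=w\otimes h^{\otimes(n-4)}$ satisfies $\widetilde\pi(w')\le2\kappa$. By the choice of the functionals, the only permutations that contribute to $\check P(w')$ are those which fix the first four variables. Thus
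\[
\check P(w')=\frac{(n-4)!}{n!}\,\Phi(w)=\frac{(n-4)!}{n!}\,\tr w_1 .
\]
So $|\tr w_1|$ is bounded independently of $w_1$, and (i) follows from \eqref{trace}.
\end{proof}

This gives a converse to the extension theorem of \cite{AB}. Suppose that every entire function of bounded type on a complex space $X$ extends holomorphically to a neighbourhood of $X$ in each superspace. Taking Taylor coefficients at the origin we get (iii), so $X$ is an $\mathcal L_\infty$-space.

It was conjectured in \cite{CDGPS} that a subspace of $c_0$ whose bilinear forms all extend to $c_0$ is isomorphic to $c_0$. The corresponding statement for $4$-linear forms is true. Such a subspace satisfies (ii), and every infinite dimensional $\mathcal L_\infty$-subspace of $c_0$ is isomorphic to $c_0$ \cite{JZ}.

\section{Extension of bilinear and trilinear forms}\label{low}

For lattices, two variables are enough. The proof is a routine adaptation of an argument of Lindenstrauss and Pe\l czy\'nski \cite{LP}, and we claim no originality for it. An $\mathcal L_\infty$-space with an unconditional basis is isomorphic to $c_0$ \cite{LP}, so the proposition contains the main theorem of \cite{CS}.

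\begin{proposition}
Let $n\ge2$. If every $n$-linear form on a Banach lattice $X$ is extendible, then $X$ is an $\mathcal L_\infty$-space.
\end{proposition}

\begin{proof}
Multiplying by linear functionals we reduce to $n=2$. By \cite[Theorem~3.4]{JPPV} or \cite[Proposition~2.1]{CS}, there is then a constant $C$ such that $\pi_1(u)\le C\|u\|$ for every $u:X^*\to\ell_2$, where $\pi_1$ is the absolutely summing norm.

Let $f_1,\dots,f_m\in X^*$ be disjoint, with norming functionals $\varphi_i$. Applying the inequality to the operators $f\mapsto(c_i\varphi_i(f))_i$ with $\|c\|_2\le1$ gives $(\sum\|f_i\|^2)^{1/2}\le C\|\sum f_i\|$. This holds for all disjoint families. So, if $P_i$ is the projection onto the band generated by $f_i$, the operator $f\mapsto(\varphi_i(P_if))_i$ into $\ell_2$ has norm at most $C$. Applying the inequality to this operator gives $\sum\|f_i\|\le C^2\|\sum f_i\|$.

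The supremum of $\sum\|f_i\|$ over the disjoint decompositions of $f$ is therefore an equivalent lattice norm on $X^*$, and it is additive on disjoint elements. By Kakutani's theorem $X^*$ is isomorphic to an $L_1$-space, so $X^{**}$ is injective.
\end{proof}

We finish by showing that the classical analytic examples do not survive the passage from two to three variables. The first step of the proof is the transfer from Fourier to Varopoulos algebras (see \cite{ST}). The second is a random matrix version of Voiculescu's inequality, which was used for a similar purpose in \cite{Ju}.

\begin{theorem}
There are trilinear forms on $A(\mathbb D)$ and on $H^\infty(\mathbb D)$ that are not extendible.
\end{theorem}

\begin{proof}
Let $X$ be either space and suppose that $\ext_3(X)<\infty$. Since $X$ contains $c_0$, it contains the $\ell_\infty^N$ uniformly complemented. Hence $C_1=\sup_N\ext(X,\ell_\infty^N,\ell_\infty^N)$ is finite.

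\emph{Step 1.} Let $M_n$ be the space of $n\times n$ matrices with the operator norm. We show that every $T:X\to M_n$ extends to any superspace with norm at most $K_GC_1\|T\|$, where $K_G$ is Grothendieck's constant.

Let $\mathcal G$ be the group of signed permutation matrices, and put $\hat a=\E_{g\in\mathcal G}\,a(g)g$ for $a\in\ell_\infty(\mathcal G)$. The coefficient functions $\sqrt n\,g_{ij}$ are orthonormal, so $n\|\hat a\|_{HS}^2\le\|a\|_\infty^2$. Thus for $M\in M_n$ the bilinear form $\Psi_M(a,b)=n\tr(\hat a^{\,t}M\hat b)$ has norm at most $\|M\|$. Conversely, to a bilinear form $\Psi$ on $\ell_\infty(\mathcal G)$ associate the matrix $(\sum_l\Psi(g_{il},g_{jl}))_{ij}$. By Grothendieck's inequality its norm is at most $K_G\|\Psi\|$, and for $\Psi=\Psi_M$ it equals $M$. It now suffices to extend the trilinear form $\Psi_{Tx}(a,b)$.

\emph{Step 2.} For positive integers $N$ and $t$, let $Z$ be $\mathbb C^N$ with the norm $\max(\|y\|_\infty,t\|y\|_2)$, where $\|y\|_2^2=\frac1N\sum|y_\omega|^2$. We show that the identity of $Z$ factors through some $M_n$ with an absolute constant.

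Let $k$ be a large multiple of $t^2$ and $n=Nk/t^2$. Let $G_1,G_2$ be independent real $Nk\times n$ matrices with independent centred Gaussian entries of variance $1/n$. Let $D_y$ be the diagonal matrix in which each $y_\omega$ is repeated $k$ times, and put $\Pi y=G_1^{\,t}D_yG_2$. The Chevet-Gordon inequality \cite{Go} and Gaussian concentration show that, for a fixed real matrix $H$,
\[
\|HG_l\|\le n^{-1/2}\|H\|_{HS}+2\|H\|
\]
with probability at least $1-e^{-n/2}$. If $y\in B_Z$ is real, then $\|D_y\|\le1$ and $\|D_y\|_{HS}\le\sqrt n$. Applying the estimate to $D_y$, and then to the matrix $G_1^{\,t}D_y$ of rank at most $n$, we get $\|\Pi y\|\le9$ with probability at least $1-2e^{-n/2}$. We use this on a finite set, independent of $k$, whose convex hull contains all real $y\in\frac12B_Z$. It follows that $\|\Pi\|\le36$ with probability tending to $1$ as $k\to\infty$.

Each $W_\omega=\Pi e_\omega$ is a sum of $k$ independent tensors $a\otimes b$, where $a$ and $b$ are rows of $G_1$ and $G_2$. So its trace class norm is at most $2k$ with probability tending to $1$. A second moment computation gives $k^{-1}\tr(W_\omega^{\,t}W_{\omega'})\to\delta_{\omega\omega'}$ in probability. Define $(QM)_\omega=k^{-1}\tr(W_\omega^{\,t}M)$. For large $k$ there is thus a choice of $G_1,G_2$ with $\|\Pi\|\le36$, $\|Q\Pi-\id\|\le1/2$, $\|QM\|_\infty\le2\|M\|$ and, by almost orthogonality,
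\[
\|QM\|_2^2\le\frac2{Nk}\|M\|_{HS}^2\le\frac2{t^2}\|M\|^2 .
\]
This gives the factorization. By Step~1 there is a constant $C_2$, independent of $N$ and $t$, such that every $T:X\to Z$ extends to $L_\infty(\mathbb T)$ with norm at most $C_2\|T\|$.

\emph{Step 3.} Fix $\delta\le1/2$ with $1/\delta$ an integer and $C_2\delta^2\le1/2$. For $d\ge1$ consider the average of Riesz products
\[
f(e^{is})=\frac1{2\pi}\int_0^{2\pi}e^{i\varphi}\prod_{j=1}^d\big(1+2\delta\cos(4^js+\varphi)\big)\,d\varphi .
\]
Then $\|f\|_1\le1$, $\hat f(-4^j)=\delta$ for $1\le j\le d$, and all the other Fourier coefficients of $f$ have modulus at most $\delta^3$. Take $t=\delta^{-3}$ and $N>2\deg f$, and let $Tx\in Z$ be the restriction of $f*x$ to the $N$-th roots of unity. The elements of $X$ have no negative frequencies, so $\|T\|\le1$.

Let $\widetilde T$ be an extension of norm at most $C_2$. For each root $\zeta$ there is a measure $\mu_\zeta$ with $\|\mu_\zeta\|\le C_2$ such that $(\widetilde Tz^m)(\zeta)=\zeta^m\hat\mu_\zeta(m)$ for all $m\in\mathbb Z$. The average $\mu$ of these measures satisfies $\hat\mu(m)=\hat f(m)$ for $m\ge0$, and $|\hat\mu(m)|\le\|\widetilde Tz^m\|_2\le C_2\delta^3\le\delta/2$ for all $m$. Hence $f-\mu$ has only negative frequencies, has norm at most $1+C_2$, and has coefficients of modulus at least $\delta/2$ at $-4,\dots,-4^d$. Paley's inequality bounds $\delta\sqrt d$ by an absolute multiple of $1+C_2$, which is impossible for large $d$.
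\end{proof}

\end{document}
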